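# Threshold of black hole formation for a radiating star in (2+1)-dimensional anti-de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circularly symmetric radiating star in anti-de Sitter spacetime has been reported, on the basis of a truncated series, either to form a BTZ black hole or to radiate away its mass. We determine the outcome exactly for all untrapped contracting initial data. The junction condition of the separable model is shown to be Emden's isothermal equation in dimension $k+2$, where $k$ measures the acceleration of the surface. Its regular solution is the threshold of black hole formation, and it is the only contraction to zero radius without a horizon. Near the threshold we prove a mass scaling law with exponent $2/(k+2)$ and find its coefficient. For stars released from rest, the transition is of type II when $k<8$ and of type I when $k\ge 8$. Explicit regular interiors obeying the dominant energy condition realize every case. The threshold also gives sharp criteria for stars with arbitrary circularly symmetric interiors.

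**Keywords:** (2+1)-dimensional gravity; gravitational collapse; critical phenomena; BTZ spacetime.

## 1 Introduction

Whether a contracting star ends as a black hole is a basic question of general relativity. If the star radiates, its mass falls together with its radius, and a horizon need not form. Models of this process join a fluid to the Vaidya (1951) exterior through the conditions of Santos (1985), often with a separable interior metric (de Oliveira et al. 1985). Banerjee et al. (2002) found such a model in which no horizon appears.

In 3+1 dimensions the resulting surface equation has been studied as a dynamical system by Paliathanasis et al. (2021), Maharaj and Govinder (2025), Bogadi et al. (2026) and Govinder et al. (2026). These works describe stationary points, their stability and phase portraits. The last of them observes, for a positive cosmological constant, a separatrix between continued and arrested collapse.

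In 2+1 dimensions a negative cosmological constant permits the black hole of Bañados, Teitelboim and Zanelli (1992) (BTZ). Ross and Mann (1993) showed that it can form from dust. Its threshold of formation has been explored numerically for a scalar field (Pretorius and Choptuik 2000; Jałmużna et al. 2015) and for a perfect fluid (Bourg and Gundlach 2021). Depending on its equation of state, the fluid shows either the power-law masses discovered by Choptuik (1993), called type II behaviour, or a static critical solution with logarithmic lifetimes, called type I.

Analytic scaling laws are known for thin shells (Koike and Mishima 1995; Peleg and Steif 1995). For the circularly symmetric scalar field, Cicortas (2026) has proved weak cosmic censorship. Cicortas and Rodnianski (2026) have constructed locally naked singularities on the threshold of trapping. Their theorem is local and does not give a law for the mass.

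The radiating star in 2+1 dimensions was formulated by Sharma et al. (2015). They derived the equation for its scale factor and replaced the solution by a quadratic polynomial. They reported a black hole in one example and the loss of all mass in another, and they left open what decides between the two.

The aim of the present work is to answer that question without approximation. We obtain a necessary and sufficient condition for each outcome, determine the black hole mass near the threshold, and locate exactly the change from type II to type I behaviour. We then remove the assumption of separability. The main tool is a reduction to the isothermal equation (Chandrasekhar 1939), whose phase portrait is known to change in dimension ten (Joseph and Lundgren 1973). The properties of that equation which we need are proved below.

Sections 2 and 3 contain the field equations and the junction conditions. In Sec. 4 we classify the solutions of the surface equation. An interior satisfying the energy conditions is given in Sec. 5. The behaviour near the threshold is derived in Sec. 6, and general interiors are treated in Sec. 7. Section 8 concludes.

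## 2 Field equations

Put $\Lambda=-1/\ell^2$. The exterior is the radiating BTZ metric (Husain 1994; Virbhadra 1995)

$$ds_+^2=-f\,du^2-2\,du\,d\tilde r+\tilde r^2d\theta^2,\qquad f=\frac{\tilde r^2}{\ell^2}-m(u). \tag{1}$$

The radiation leaves through infinity and is not reflected. Empty anti-de Sitter space has $m=-1$, and black holes have $m>0$.

For the interior we take the comoving metric

$$ds_-^2=-e^{2\nu}dt^2+e^{2\mu}dr^2+R^2d\theta^2, \tag{2}$$

where $\nu,\mu,R$ are functions of $(r,t)$. The matter is an anisotropic fluid with outgoing radiation,

$$T_{\alpha\beta}=(\rho+p_t)u_\alpha u_\beta+p_tg_{\alpha\beta}+(p_r-p_t)\chi_\alpha\chi_\beta+\epsilon\, l_\alpha l_\beta . \tag{3}$$

Here $u^\alpha=e^{-\nu}\delta^\alpha_t$, $\chi^\alpha=e^{-\mu}\delta^\alpha_r$ and $l^\alpha=u^\alpha+\chi^\alpha$. The field equations are $G_{\alpha\beta}+\Lambda g_{\alpha\beta}=2\pi T_{\alpha\beta}$.

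Let a dot denote $u^\alpha\partial_\alpha$ and a prime $\partial_r$. Following Misner and Sharp (1964), define

$$U=\dot R,\qquad \Gamma=e^{-\mu}R',\qquad \mathcal A=e^{-\mu}\nu' .$$

The quantity $\mathcal A$ is the proper acceleration of the fluid. On the $(t,r)$ plane we have $G_{ab}=(g_{ab}\Box R-\nabla_a\nabla_bR)/R$, together with $\nabla_uu=\mathcal A\chi$ and $\nabla_u\chi=\mathcal Au$. The $\chi\chi$ and $u\chi$ equations therefore read

$$\dot U=\mathcal A\Gamma-\frac R{\ell^2}-2\pi R(p_r+\epsilon),\qquad \dot\Gamma=\mathcal AU+2\pi R\epsilon . \tag{4}$$

The model of Sharma et al. (2015) is the separable case

$$ds_-^2=-e^{2\nu_0(r)}dt^2+s^2(t)\left[e^{2\mu_0(r)}dr^2+r^2d\theta^2\right]. \tag{5}$$

Its full set of field equations is

$$
\begin{aligned}
2\pi(\rho+\epsilon)&=\frac1{\ell^2}+\frac1{s^2}\left[s_t^2e^{-2\nu_0}+\frac{\mu_0'}{r}e^{-2\mu_0}\right],\\
2\pi(p_r+\epsilon)&=-\frac1{\ell^2}+\frac1{s^2}\left[\frac{\nu_0'}{r}e^{-2\mu_0}-ss_{tt}e^{-2\nu_0}\right],\\
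2\pi p_t&=-\frac1{\ell^2}+\frac1{s^2}\left[(\nu_0''+\nu_0'^2-\nu_0'\mu_0')e^{-2\mu_0}-ss_{tt}e^{-2\nu_0}\right],\\
2\pi\epsilon&=-\frac{s_t}{s^2}\,\nu_0'e^{-\nu_0-\mu_0}.
\end{aligned}\tag{6}
$$

## 3 Junction conditions

Let $\Sigma$ be the surface $r=r_0$ and $\tau$ its proper time. From now on $R,U,\Gamma,\mathcal A$ denote values on $\Sigma$. We set

$$w=\Gamma+U,$$

which is the analogue of the horizon function of Ivanov (2016). We assume that $w>0$ initially.

Continuity of the induced metric gives $\tilde r=R$ and $f\dot u^2+2U\dot u=1$. The exterior unit normal is $n_\alpha=(-U,\dot u,0)$, so continuity of $K_{\theta\theta}$ gives $\Gamma=U+f\dot u$. It follows that

$$\dot u=\frac1w,\qquad m=\frac{R^2}{\ell^2}+U^2-\Gamma^2 . \tag{7}$$

The acceleration of $\Sigma$ in the metric (1) is $-\ddot u/\dot u+R\dot u/\ell^2$. Continuity of $K_{\tau\tau}$ equates it to $\mathcal A$, so that

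$$\dot w=\mathcal Aw-\frac R{\ell^2}. \tag{8}$$

By (4), this is the condition $p_r=0$ on $\Sigma$. Equations (4) and (7) then give

$$\dot m=-4\pi R\,\epsilon\, w . \tag{9}$$

To locate the horizon, put $du=d\tau/w$ and $\tilde r=R+w\varrho$ with $\varrho\ge0$, in the spirit of Israel (1967). Using (7) and (8), the exterior metric becomes

$$ds_+^2=-\left(1+2\mathcal A\varrho+\frac{\varrho^2}{\ell^2}\right)d\tau^2-2\,d\tau\,d\varrho+(R+w\varrho)^2d\theta^2 . \tag{10}$$

This form is regular at $w=0$. The outgoing ray $\tau=\text{const}$ reaches infinity exactly when $w>0$.

At a zero of $w$, Eq. (8) gives $\dot w=-R/\ell^2<0$. Hence $w$ vanishes at most once, at a time $\tau_h$, and $u\to\infty$ as $\tau\to\tau_h$. The null surface $\tau=\tau_h$ is then the event horizon. Thus *a black hole forms exactly when $w$ vanishes at a positive radius $R_h$*. By (7), its mass is $M=R_h^2/\ell^2$.

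## 4 Determination of $s(t)$

### 4.1 Reduction to the isothermal equation

In (5) we rescale $t$ so that $\nu_0(r_0)=0$. Then $t=\tau$ on $\Sigma$ and $R=r_0s$. Define the constants

$$\gamma=e^{-\mu_0(r_0)},\qquad k=r_0\nu_0'(r_0),\qquad N=k+2 .$$

We have $\Gamma=\gamma$ and $\mathcal A=k\gamma/R$. By (6), a contracting star emits positive energy when $k>0$, which we assume. Equation (8) becomes

$$R\ddot R=k\gamma(\dot R+\gamma)-\frac{R^2}{\ell^2}. \tag{11}$$

This is the equation $s\ddot s-a\dot s-bs^2-c=0$ of Sharma et al. (2015), with $a=k\gamma/r_0$, $b=-1/\ell^2$ and $c=k\gamma^2/r_0^2$.

Introduce the variables

$$x=\frac{R^2}{\gamma^2\ell^2},\qquad y=\frac w\gamma,\qquad d\tau=\ell\sqrt x\,d\sigma . \tag{12}$$

Equation (11) takes the form

$$x_\sigma=-2x(1-y),\qquad y_\sigma=ky-x, \tag{13}$$

and the mass satisfies

$$m=\gamma^2(x-2y+y^2),\qquad m_\sigma=-2k\gamma^2y(1-y). \tag{14}$$

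The star is at rest on $y=1$ and crosses its horizon on $y=0$. We call the initial data $(x_0,y_0)$ *contracting* if $x_0>0$ and $0<y_0<1$, or if $y_0=1$ and $x_0>k$. These are all the untrapped data whose motion is inward or begins inward.

The system (13) has two fixed points. The origin is a saddle with eigenvalues $-2$ and $k$. The point $P=(k,1)$ is the static star. It is a repeller with eigenvalues

$$\lambda_\pm=\tfrac12\left(k\pm\sqrt{k^2-8k}\right),\qquad \lambda_++\lambda_-=k,\quad\lambda_+\lambda_-=2k. \tag{15}$$

It is a focus for $k<8$ and a node for $k\ge8$.

Now let $\xi$ be a positive constant multiple of $e^{-\sigma}$, and define $\psi(\xi)$ by the first of the relations

$$x=\tfrac12\xi^2e^{-\psi},\qquad y=\tfrac12\xi\psi_\xi . \tag{16}$$

The second relation is then the first equation of (13). The second equation of (13) becomes

$$\psi_{\xi\xi}+\frac{N-1}{\xi}\psi_\xi=e^{-\psi}. \tag{17}$$

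This is Emden's isothermal equation in the real dimension $N$. Every solution of (11) is therefore given parametrically by

$$s=\frac{\gamma\ell}{\sqrt2\,r_0}\,\xi e^{-\psi/2},\qquad t=-\frac{\ell}{\sqrt2}\int e^{-\psi/2}d\xi . \tag{18}$$

### 4.2 The critical orbit

Let $\Psi$ be the solution of (17) with $\Psi(0)=\Psi_\xi(0)=0$. It obeys

$$\Psi_\xi=\xi^{1-N}\int_0^\xi\zeta^{N-1}e^{-\Psi(\zeta)}d\zeta .$$

Picard iteration gives an even analytic solution near $\xi=0$,

$$\Psi=\frac{\xi^2}{2N}-\frac{\xi^4}{8N(N+2)}+\dots$$

The bound $0<\Psi_\xi\le\xi/N$ continues it to all $\xi>0$. Its orbit (16) tends to the origin as $\sigma\to\infty$, so it is the branch in $x>0$ of the stable manifold of the saddle.

Let $\xi_*\le\infty$ be the first value of $\xi$ at which $y=1$, and let $\mathcal C$ be the arc from the origin to that point. Three identities, each a direct consequence of (13), determine the shape of $\mathcal C$.

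First, the function $z=x-ky=-y_\sigma$ satisfies

$$(e^{-k\sigma}z)_\sigma=-2e^{-k\sigma}x(1-y). \tag{19}$$

Integrating from $\sigma=\infty$ gives $z>0$ on $\mathcal C$, including at $\xi_*$ if $\xi_*$ is finite. Hence $x$ and $y$ both increase strictly with $\xi$. We may therefore write $\mathcal C$ as $x=X(y)$ or as $y=Y(x)$. The function $Y$ is analytic at $0$, and $Y=x/N+O(x^2)$. We put $x_*=X(1)$, understood as a limit if $\xi_*=\infty$.

If $\xi_*<\infty$, then $z>0$ gives $x_*>k$. If $\xi_*=\infty$, then $x$ is bounded, since otherwise $dy/d\ln\xi=z$ would drive $y$ past $1$. In that case the orbit converges monotonically to $P$. This is impossible at a focus, so $\xi_*<\infty$ for $k<8$.

Second, for $k\ge8$ put $v=1-y$ and $E=x-k+\lambda_-v$. Using (15),

$$v_\sigma=E+\lambda_+v,\qquad E_\sigma=(\lambda_--2v)E+2\lambda_-v^2 . \tag{20}$$

The inequality $E\ge0$ is thus preserved as $\sigma$ increases. On $\mathcal C$ we have $E\to-\lambda_+$, so $E<0$ at every finite $\xi$ of $\mathcal C$. But $E=z$ on $y=1$, so $\xi_*$ cannot be finite. Hence $\xi_*=\infty$ and $x_*=k$ for $k\ge8$.

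Third, put $q=1+k/(k+4)$ and $H=x-Ny+qy^2$. Then

$$H_\sigma=[k-2(q-1)y]H+2q(q-1)y^3 . \tag{21}$$

The bracket is positive for $y\le1$. If $H\ge0$ at some point of $\mathcal C$, then $H$ increases afterwards and cannot tend to $0$. So $H<0$ on $\mathcal C$. For $k<8$, evaluating at $y=1$ gives $x_*<N-q$.

The same inequality gives $z<y(2-y)$. Integrating (14) along $\mathcal C$, we obtain

$$x_*-1=\int_0^1\frac{2ky(1-y)}{z}\,dy>2k(1-\ln2).$$

Collecting these facts,

$$
\begin{cases}
\max\{k,\;1+2k(1-\ln2)\}<x_*<k+\dfrac4{k+4}, & 0<k<8,\\[4pt]
x_*=k, & k\ge8 .
\end{cases}\tag{22}
$$

The number $2x_*$ is the extremal parameter of the Gelfand problem studied by Joseph and Lundgren (1973), and $k=8$ is their dimension $N=10$.

### 4.3 The end states

Suppose that an orbit with contracting data stays in the strip $0<y<1$ for all $\sigma>0$. Then $x$ decreases to a limit $x_\infty$, and the limit set of the orbit is a compact invariant subset of the line $x=x_\infty$.

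If $x_\infty>0$, this set can only be $P$, which is impossible because $P$ repels. If $x_\infty=0$, it can only be the origin, because $y_\sigma=ky$ on that line. So the orbit lies on $\mathcal C$. Every other orbit leaves the strip at a finite $\sigma$, with $x>0$, and it does so without crossing $\mathcal C$.

To the right of $\mathcal C$ we have $x>X(y)>ky$. Thus $y$ decreases, and the orbit leaves through $y=0$ at some $x_h>0$. Afterwards $\dot R\le-\gamma$.

To the left of $\mathcal C$ we have $0<x<X(y)$ and $X(0)=0$, so $y$ cannot vanish. The orbit leaves through $y=1$ at some $x_b\le k$. Since $P$ is a fixed point, $x_b<k$.

On $\mathcal C$ itself $\dot R\to-\gamma$, so $R$ reaches zero in finite proper time. Moreover

$$\frac{dR}{du}=-\gamma^2y(1-y)\sim-\frac{R^2}{N\ell^2},\qquad m\sim\frac{kR^2}{N\ell^2},$$

where $\sim$ means that the ratio tends to one. Integration shows that $u\to\infty$, with

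$$R\sim\frac{(k+2)\ell^2}{u},\qquad m\sim\frac{k(k+2)\ell^2}{u^2}. \tag{23}$$

We have proved the following.

**Result 1.** *For every $k>0$ and all contracting data, exactly one of three outcomes occurs.*

1. *If $x_0>X(y_0)$, a BTZ black hole of mass $M=\gamma^2x_h>0$ forms. The surface reaches $R=0$ within a further proper time $R_h/\gamma$.*
2. *If $x_0=X(y_0)$, the motion is (18) with $\psi=\Psi$. The surface is never trapped, and $R$ and $m$ vanish together in finite proper time. By (23), this endpoint is not seen from infinity at any finite retarded time.*
3. *If $x_0<X(y_0)$, the contraction halts in finite time, untrapped, at the radius $R_b=\gamma\ell\sqrt{x_b}$. The mass is then $m_b=\gamma^2(x_b-1)$, where $0<x_b<k$.*

In the third case the separable solution would go on to expand with $\epsilon<0$, so we do not use it beyond the halt.

A star released from rest with mass $M_0$ and radius $R_0$ has $\gamma^2=R_0^2/\ell^2-M_0$. Its contraction therefore produces a black hole if and only if

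$$\frac{M_0\ell^2}{R_0^2}>1-\frac1{x_*(k)} . \tag{24}$$

For $k\ge8$ the right side is $1-1/k$. As $k\to0$, the bounds (22) reduce (24) to the dust condition $M_0>0$ of Ross and Mann (1993).

## 5 A particular model

We now show that all these motions are compatible with regular matter of positive energy. Given any $k>0$, choose $\gamma>0$ so that

$$\gamma^2\le\tfrac12,\qquad \kappa\equiv k\gamma\le\tfrac14 .$$

Set $r_0=1$, so that $s=R$, and put $K=1-\gamma^2$. For the potentials we take those of a uniform density star (Cruz and Zanelli 1995),

$$e^{-\mu_0}=h=\sqrt{1-Kr^2},\qquad e^{\nu_0}=F=1-\frac{\kappa}{K}(h-\gamma). \tag{25}$$

The centre is regular and $\frac34\le F\le1$. Also $hF'=\kappa r$, so the surface constants are indeed $\gamma$ and $k$.

With $v=1-y$ we have $s_t=-\gamma v$ and $ss_{tt}=\gamma^2(ky-x)$. Equations (6) give $p_t=p_r+\epsilon$ and

$$
\begin{aligned}
2\pi R^2\epsilon&=\kappa\gamma vrF^{-2},\\
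2\pi R^2p_r&=\gamma^2x(F^{-2}-1)+\kappa F^{-2}\left[Fh-\gamma+\gamma v(1-r)\right],\\
2\pi R^2\rho&=\gamma^2x+K+F^{-2}(\gamma^2v^2-\kappa\gamma vr).
\end{aligned}\tag{26}
$$

Let $v\ge0$. Since $Fh-\gamma=(h-\gamma)(1-\kappa h/K)\ge0$, both $\epsilon$ and $p_r$ are non-negative. Furthermore,

$$2\pi R^2(\rho-p_t)=\gamma^2x(2-F^{-2})+K-\frac{\kappa h}F+\frac{\gamma^2v^2-\kappa\gamma v(1+r)+\kappa\gamma}{F^2}.$$

The first term is positive, and the last numerator is at least $-\kappa^2$. The right side is therefore at least $\frac12-\frac13-\frac19=\frac1{18}$. Hence

$$\rho>p_t\ge p_r\ge0,\qquad\epsilon\ge0 \tag{27}$$

throughout the star and during the whole contraction, including the part inside the horizon. In particular, the dominant energy condition holds.

An interior circle is trapped when $\gamma vr>Fh$. Since $Fh\ge\gamma$, none is trapped before the surface is. The central density exceeds $1/(36\pi R^2)$, so $R=0$ is a curvature singularity in both the first and the second outcome of Result 1.

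## 6 Physical analysis

### 6.1 Scaling near the threshold

That a single unstable mode should produce a power law is a familiar idea (Koike et al. 1995). Here the law can be proved and its coefficient found.

Consider a $C^1$ family of contracting data with parameter $\delta$. Suppose that it crosses $\mathcal C$ transversally at $\delta=0$, at the point where $\xi=\xi_c$ and $x=x_c$. Along the orbit $\delta=0$, define

$$\Omega=x_\sigma\,\partial_\delta y-y_\sigma\,\partial_\delta x .$$

Its initial value $\Omega_0$ is nonzero, and we choose the sign of $\delta$ so that $\Omega_0>0$. The divergence of the vector field (13) is $k+x_\sigma/x$. Liouville's formula therefore gives

$$\Omega=\Omega_0\,e^{k\sigma}\,\frac{x}{x_c}. \tag{28}$$

For $0<x<x_*$, introduce

$$I=[y-Y(x)]\,x^{k/2}e^{-y}.$$

Since $\mathcal C$ is an orbit, $2x(Y-1)Y_x=kY-x$. It follows from (13) that

$$(y-Y)_\sigma=(k-2xY_x)(y-Y),\qquad I_\sigma=x(1-2Y_x)\,I . \tag{29}$$

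Fix a small $\eta<\min(k/8,x_c)$, and let $\sigma_1$ be the time at which $x=\eta$ on the orbit $\delta=0$. For small $|\delta|$ the orbit is still in the strip at $\sigma_1$, with $x\le2\eta$. For $\delta\ne0$, let $\sigma_e$ be the time at which it leaves the strip.

Between $\sigma_1$ and $\sigma_e$ there are two regimes. Where $y\le\frac12$ we have $x\le-x_\sigma$. Where $y>\frac12$ we have $y_\sigma\ge k/4$, so this regime lasts at most $2/k$. Thus

$$\int_{\sigma_1}^{\sigma_e}x\,d\sigma\le2\eta\left(1+\frac2k\right).$$

Since $Y_x$ is bounded on $[0,k/4]$, Eq. (29) gives $I(\sigma_e)=I(\sigma_1)e^{O(\eta)}$, uniformly in $\delta$.

At $\delta=0$ we have $I=0$ and $\partial_\delta(y-Y)=\Omega/x_\sigma$. By (28),

$$\partial_\delta I(\sigma_1)=-\frac{\Omega_0}{2x_c}\left(xe^{2\sigma_1}\right)^{k/2}\frac{e^{-y}}{1-y}.$$

Here $xe^{2\sigma_1}=\frac12\xi_c^2e^{-\Psi}$, and both $\Psi$ and $y$ are $O(\eta)$. Letting first $\delta\to0$ and then $\eta\to0$, we find

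$$\frac{I(\sigma_e)}{\delta}\to-B,\qquad B=\frac{\Omega_0}{2x_c}\left(\frac{\xi_c^2}2\right)^{k/2}. \tag{30}$$

The exit value of $x$ tends to zero, because it is at most $2\eta$ for small $|\delta|$.

For $\delta>0$ the orbit lies to the right of $\mathcal C$, and $I(\sigma_e)=-Y(x_h)x_h^{k/2}\sim-x_h^{N/2}/N$. For $\delta<0$ it lies to the left, and $I(\sigma_e)\sim x_b^{k/2}/e$. This proves the scaling laws.

**Result 2.** *For every $k>0$ and every transversal family,*

$$
\begin{aligned}
M&\sim\gamma^2\left[(k+2)B\,\delta\right]^{2/(k+2)}&&(\delta\to0^+),\\
R_b&\sim\gamma\ell\left[eB\,|\delta|\right]^{1/k}&&(\delta\to0^-).
\end{aligned}\tag{31}
$$

Just below the threshold, $m_b$ is close to $-\gamma^2$. By (9), the mass then stays negative in any continuation with the exterior (1) and $\epsilon\ge0$, whereas a horizon requires $m>0$. So $\mathcal C$ is the black hole threshold however the radiating star is continued after its halt.

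In the model of Sec. 5, the density at the halt grows as $|\delta|^{-2/k}$. For $k=7/8$ the two exponents in (31) are $16/23$ and $8/7$. These are the mass and curvature exponents that Jałmużna et al. (2015) predicted for the scalar field, so their values obey the relation between the two exponents proved here.

### 6.2 Stars released from rest

Now let $y_0=1$ and $\delta=x_0-x_*$.

**Case I: $k<8$.** The family is transversal, with $\Omega_0=x_*-k>0$. Hence (31) holds with

$$B=\frac{x_*-k}{2x_*}\left(\frac{\xi_*^2}2\right)^{k/2},$$

and arbitrarily small black holes form.

We can also decide when an initially positive mass reaches zero at a positive radius, which is the evaporation described by Sharma et al. (2015). By (14) and Result 1, this happens exactly in the third outcome with $x_b\le1$.

The map $x_0\mapsto x_b$ on $(k,x_*)$ is continuous because the exit is transversal, and it is injective because orbits do not cross. It tends to $k$ as $x_0\to k$, since $P$ is a focus. It tends to $0$ as $x_0\to x_*$, by (31). It is therefore a decreasing bijection onto $(0,k)$.

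For $1<k<8$, the mass thus reaches zero at a positive radius exactly when $x_e\le x_0<x_*$, where $x_e$ is the preimage of $1$. For $k\le1$ the range is $1<x_0<x_*$. The star has not disappeared at that moment. Its density remains positive in the model of Sec. 5, and its mass is still above the vacuum value $-1$.

**Case II: $k\ge8$.** Here $x_*=k$, so every star that begins to contract from rest forms a black hole. From (15), $2<\lambda_-\le4$. Initially $E=\delta>0$, and (20) shows that $E$ increases while $0\le v\le1$. At the horizon $v=1$, so $x_h>x_0-\lambda_-$. Since $M_0=\gamma^2(x_0-1)$, we obtain

$$M>\gamma^2\lambda_+,\qquad \frac M{M_0}>1-\frac{\lambda_--1}{k-1}\ge\frac47 . \tag{32}$$

The lifetime also follows from (20). We have $v_\sigma\ge\delta+\lambda_+v$ and $x\le k+\delta$, so

$$\tau_h\le\frac{\ell\sqrt{k+\delta}}{\lambda_+}\ln\left(1+\frac{\lambda_+}\delta\right).$$

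For a lower bound, fix a small $\eta>0$. In a norm adapted to the linearization at $P$, there is a ball about $P$ in which $x>k-\eta$, $y>0$, and the distance from $P$ grows at a logarithmic rate at most $\lambda_++\eta$. The orbit starts at a distance $O(\delta)$ and must leave this ball. Hence

$$\tau_h\ge\frac{\ell\sqrt{k-\eta}}{\lambda_++\eta}\left[\ln\frac1\delta-O(1)\right].$$

Since $\eta$ is arbitrary,

$$\tau_h\sim\frac{\ell\sqrt k}{\lambda_+}\ln\frac1\delta\qquad(\delta\to0^+). \tag{33}$$

**Result 3.** *For release from rest, the transition is of type II when $k<8$, with the scaling (31). It is of type I when $k\ge8$. The critical solution is then the static star, and the mass gap (32) and the lifetime law (33) hold.*

### 6.3 Collapse from a static configuration

The static star $P$ has $M_0\ell^2/R_0^2=1-1/k$. For $k<8$, every orbit emerging from $P$ spirals and so has phases of expansion with $\epsilon<0$.

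For $k\ge8$, consider the open triangle $0<y<1$, $z>0$, $E<0$. As $\sigma$ decreases, (19) and (20) preserve the signs of $z$ and $E$, while $x$ and $y$ increase. The line $y=1$ cannot be reached, because $z=E$ there. Every orbit in the triangle therefore comes from $P$. The triangle contains $\mathcal C$ apart from its endpoints, so it contains data for all three outcomes.

It follows that *a star can contract monotonically from an asymptotically static past if and only if $M_0\ell^2/R_0^2\ge7/8$, and all three outcomes are then possible.*

The examples of Sharma et al. (2015) need a correction. By (6), their requirement that the static radial pressure vanish at $r_0$ is the condition $b+c=0$. The data $s=1$, $\dot s=0$ are then the point $P$, and the exact solution is $s\equiv1$. Contraction has to be started, for instance by release from rest at $s_0>1$, which gives $x_0=ks_0^2$.

Their two configurations are $(M_0,r_0,\Lambda)=(0.8,10,-0.01)$ and $(0.2,5,-0.02)$. These have $k=5$ and $k=5/3$, so both fall under our Case I, and each shows all three outcomes as $s_0$ varies. By (22), a black hole is certain for $s_0^2\ge49/45$ and $s_0^2\ge121/85$, respectively. Once $M_0$, $r_0$ and $\Lambda$ are fixed, the equation of state of the static star has no effect on the motion of the surface in proper time.

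## 7 Non-separable interiors

We return to the general metric (2), allowing shear and any equation of state. Fix constants $\gamma,k>0$ and define $x,y,\sigma$ by (12). Equation (8) and $\dot R=w-\Gamma$ give

$$x_\sigma=-2x(\hat\Gamma-y),\qquad y_\sigma=\hat ky-x,\qquad \hat\Gamma=\frac\Gamma\gamma,\quad\hat k=\frac{R\mathcal A}\gamma . \tag{34}$$

The functions $\hat\Gamma$ and $\hat k$ now depend on time.

Suppose first that $\hat\Gamma\le1$ and $\hat k\le k$ while $y>0$, and that $0<y_0\le1$ and $x_0>X(y_0)$. Let $x=\Xi(y)$ be the orbit of (13) with the same data. By Sec. 4.3, $\Xi(y)>ky$ on $[0,y_0]$. As long as $y>0$ and $x>ky$, the variable $y$ decreases, and

$$\frac{dx}{dy}=\frac{2x(\hat\Gamma-y)}{x-\hat ky}\le\frac{2x(1-y)}{x-ky}.$$

The function $\Xi$ satisfies the corresponding equality. Comparison in the direction of decreasing $y$ gives $x\ge\Xi(y)$, so the condition $x>ky$ never fails. Consequently

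$$\ell\,\dot y\le-\sqrt x+\frac{ky}{\sqrt x}\le-\sqrt\Xi+\frac{ky}{\sqrt\Xi}.$$

The last expression is $\ell\dot y$ for the separable star. So $y$ vanishes no later than it does for that star, and at a value $x\ge\Xi(0)$.

Suppose instead that $\hat\Gamma\ge1$, $\hat k\ge k$ and $U\le0$, and that $x_0<x_*$. Then $x$ stays below $x_*$, and (34) gives

$$(y-Y)_\sigma=(k-2xY_x)(y-Y)+(\hat k-k)y+2xY_x(\hat\Gamma-1).$$

The last two terms are non-negative while $y>0$. Hence the inequality $y\ge Y(x)>0$ persists if it holds initially.

**Result 4.** *Consider any interior (2), (3) matched to (1), with $0<y_0\le1$.*

1. *Let $x_0>X(y_0)$, and let $\Gamma\le\gamma$ and $R\mathcal A\le k\gamma$ while the surface is untrapped. The star cannot remain regular and untrapped beyond the horizon time of the separable star with the same data. If it remains regular until $w$ vanishes, its black hole is at least as massive as that of the separable star.*
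2. *Let $x_0\le X(y_0)$ and $x_0<x_*$. The surface is not trapped at any positive radius for as long as it contracts with $\Gamma\ge\gamma$ and $R\mathcal A\ge k\gamma$.*

The separable star satisfies both sets of inequalities with equality. By Result 1, the dividing curve $X$ therefore cannot be improved in either statement. For a star released from rest with $\gamma=\Gamma(0)$, the bounds (22) show that the condition on the data in the first statement holds whenever

$$\frac{M_0\ell^2}{R_0^2}\ge\frac{k(k+3)}{(k+2)^2}. \tag{35}$$

The mass exponent does not require separability either. Suppose that $\hat\Gamma$ and $\hat k$ are any smooth functions of $(x,y)$ that take the values $1$ and $k$ at the origin. Then (34) has the same linear part there as (13).

By a theorem of Hartman (1960), a $C^2$ planar flow is $C^1$-conjugate to its linear part near a hyperbolic fixed point. There are thus coordinates $(\alpha,\beta)$, equal to $(x,\,y-x/N)$ to first order, in which $\alpha_\sigma=-2\alpha$ and $\beta_\sigma=k\beta$. The quantity $\beta\alpha^{k/2}$ is conserved. For a family transversal to the stable manifold, it is asymptotic to a nonzero multiple of $\delta$.

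On the side $\beta<0$, the ratio $\beta/\alpha$ decreases exponentially, so the orbit crosses $y=0$ near the origin. There $\beta\alpha^{k/2}\sim-x^{N/2}/N$. Hence $M\sim\text{const}\cdot|\delta|^{2/(k+2)}$ for every such surface law.

## 8 Concluding remarks

The outcome of the contraction of a separable radiating star in (2+1)-dimensional anti-de Sitter spacetime is decided by one curve, the regular solution of the isothermal equation. A black hole forms on one side of it, and the contraction halts on the other. Evaporation down to zero radius occurs only on the curve itself, so it is non-generic and unstable. A mass that vanishes at a positive radius belongs to a star that halts.

The model has both types of critical collapse, with the change at $k=8$. This is an exactly solvable counterpart of the change that Bourg and Gundlach (2021) found numerically for a perfect fluid. The same curve also gives sharp criteria for general interiors.

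As is usual for radiating stellar models, the interior stresses are obtained from the metric. They satisfy the energy conditions in the model of Sec. 5, but no equation of state or transport law is imposed during the evolution. The scaling laws are theorems for the surface laws considered here. Whether a fluid with a prescribed transport law approaches such a surface law near its threshold remains open.
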